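\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\title[Pure mixing selfmaps of Peano continua]
{A short proof that nondegenerate Peano continua admit pure mixing selfmaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Karasov\'a, Kowalewski and Oprocha that
each nondegenerate Peano continuum carries a mixing, non-exact map with dense
periodic points. The proof also shows that the obstruction to exactness can be
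placed at any prescribed non-cut point.
\end{abstract}

\maketitle

\section{Introduction}

Under a mixing map, the images of a nonempty open set become more and more
dense. Under an exact map, they fill the space in finite time. On the interval
the difference lies entirely at the endpoints: a mixing map fails to be exact
precisely when some endpoint cannot be reached from the interior (see
\cite{Ruette}, and \cite{HKO} for topological graphs). Which of the two
behaviors can occur on a given continuum depends on its topology.

For Peano continua both occur. Exact maps were obtained by Agronsky and Ceder
\cite{AC} in finite dimension, and by Karasov\'a and Vejnar \cite{KV} in general.
On totally regular continua, \v{S}pitalsk\'y \cite{Spitalsky} built exact maps of
finite entropy by composing length-expanding maps to and from the interval. For
the question of when exactness is typical, see \cite{KKO2}. Mixing without
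exactness is the subject of the following theorem of Karasov\'a, Kowalewski and
Oprocha, of which we give a new proof.

\begin{thm}[{\cite[Theorem~1.1]{KKO}}]\label{thm:pure}
If $X$ is a nondegenerate Peano continuum, then there is a continuous surjection
$h\colon X\to X$ which is mixing, is not exact, and has a dense set of periodic
points.
\end{thm}

The proof in \cite{KKO}, the only earlier one that we know of, has two stages.
First, Zorn's lemma and a theorem of Whyburn are used to find either a point
that is not a local cut point, or a point of order two at which $X$ can be cut
open. Then the map is built as a composition $g\circ f$ through $[0,1]$. Here $g$
is a limit of approximations, constructed together with refining covers and
finite sets of periodic points under thirteen inductive conditions.

We replace the interval by a locally finite tree, and we choose $g$ before $f$.
With the tree, any non-cut point will do, so the first stage disappears. With the
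reversed order, $g$ is defined outright by one path for each edge, and all the
expansion comes from a real function, the height of $f$, which is given by a
series of Urysohn functions. Mixing and dense periodicity then follow from two
covering relations. The result is slightly more precise than
Theorem~\ref{thm:pure}.

\begin{thm}\label{thm:point}
Let $p$ be a non-cut point of a nondegenerate Peano continuum $X$. There is a
continuous surjection $h\colon X\to X$ such that:
\begin{enumerate}
\item\label{h:inv} $h^{-1}(p)=\{p\}$;
\item\label{h:cover} if $U\subset X$ is nonempty and open and
$K\subset X\setminus\{p\}$ is compact, then $h^m(U)\supset K$ for all
sufficiently large $m$;
\item\label{h:per} the periodic points of $h$ are dense in $X$.
\end{enumerate}
\end{thm}

Apart from elementary topology, the proof uses only the three textbook facts in
Theorem~\ref{thm:classical}. Several of its ideas have earlier sources.
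Factoring through a one-dimensional space is the method of \cite{Spitalsky} and
\cite{KKO}. Making each small piece cover a piece of the preceding generation is
the mechanism of \cite{KV} and \cite[Lemma~4.2]{KKO}. Our tree is the usual one
from Freudenthal's theory of ends \cite{Freudenthal}, and mapping such a tree
onto a noncompact Peano space is in the spirit of \cite{ACQ}. The series in
Lemma~\ref{lem:osc} is modeled on the classical constructions of nowhere
differentiable functions.

\section{Preliminaries}

We write $\N_0$ for the set of nonnegative integers. A family of subsets of a
metric space is \emph{locally finite} if each point has a neighborhood meeting
only finitely many of its members.

\subsection{Dynamical systems}
Let $h$ be a continuous selfmap of a compact metric space $X$. A point $x$ is
\emph{periodic} if $h^m(x)=x$ for some $m\geq1$. The map is \emph{mixing} if,
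whenever $U,V\subset X$ are nonempty and open, $h^m(U)$ meets $V$ for all large
$m$. It is \emph{exact} if each nonempty open $U$ satisfies $h^m(U)=X$ for some
$m$. Mixing maps that are not exact are called \emph{pure mixing}.

\subsection{Peano continua}
A \emph{Peano continuum} is a compact, connected, locally connected metrizable
space. It is \emph{nondegenerate} if it has more than one point, and then it has
no isolated points. Components of its open subsets are open. A point $p\in X$ is
a \emph{non-cut point} if $X\setminus\{p\}$ is connected.

\begin{thm}[{\cite[6.6, 8.18, 8.26]{Nadler}}]\label{thm:classical}
Let $X$ be a nondegenerate Peano continuum. Then $X$ has a non-cut point, $X$ is
a continuous image of $[0,1]$, and every connected open subset of $X$ is arcwise
connected.
\end{thm}

\begin{rem}\label{rem:metric}
A Peano continuum has a compatible metric whose open balls are connected.
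Following Mazurkiewicz, start with any compatible metric $d'$, and let $d(x,y)$
be the infimum of the $d'$-diameters of connected sets containing $x$ and $y$.
Then $d\geq d'$ is a metric, and it is compatible by local connectedness. The
open $d$-ball of radius $\eps$ about $x$ is the union of the connected sets of
$d'$-diameter less than $\eps$ that contain $x$.
\end{rem}

The next lemma is a standard consequence of Theorem~\ref{thm:classical}.

\begin{lem}\label{lem:path}
Let $C$ be a connected open subset of a nondegenerate Peano continuum $X$, let
$a,b\in C$, and let $K\subset C$ be compact. There is a path in $C$ from $a$ to
$b$ whose image contains $K$ and which is constant on no nondegenerate interval.
\end{lem}

\begin{proof}
We may assume that $K$ has at least two points. Take a continuous surjection
$\alpha\colon[0,1]\to X$ and cover $\alpha^{-1}(K)$ by finitely many closed
intervals contained in $\alpha^{-1}(C)$. Joining the corresponding pieces of
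$\alpha$ by arcs in $C$, we get a path $\beta\colon[0,1]\to C$ from $a$ to $b$
whose image contains $K$.

It remains to collapse the intervals on which $\beta$ is constant. Enumerate the
rationals of $[0,1]$ as $q_1,q_2,\dots$ and put
$\sigma(t)=\sum_{q_j<t}2^{-j}\diam\beta([q_j,t])$. This function is continuous
and nondecreasing, and it is constant on an interval exactly when $\beta$ is.
Hence $\beta=\gamma\circ\sigma$ for a path $\gamma\colon[0,\sigma(1)]\to C$ with
the required properties.
\end{proof}

\section{Non-cut points in Peano continua}\label{sec:tree}

Fix a nondegenerate Peano continuum $X$ and a non-cut point $p$, and put
$Y=X\setminus\{p\}$. Take a metric $d$ as in Remark~\ref{rem:metric}, scaled so
that $\max_{x\in X}d(x,p)=1/5$. Define
\[
r(x)=1/d(x,p)\quad(x\in Y),\qquad U_n=\{x\in Y: r(x)>n\}\quad(n\in\N_0).
\]
Thus $\min r=5$, the sets $\{r\leq c\}$ are compact, and $U_0=Y$. Each
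$U_n\cup\{p\}$ is an open ball, and so is connected.

\begin{lem}\label{lem:components}
Each $U_n$ has finitely many components, and $r$ is unbounded on every one of
them.
\end{lem}

\begin{proof}
A component $C$ of $U_n$ is open in $X$ and closed in $U_n$. It cannot be closed
in the connected set $U_n\cup\{p\}$, so $p\in\overline C$ and $r$ is unbounded on
$C$.

If $U_n=Y$, there is only one component. Otherwise $C$ is not closed in the
connected set $Y$, so $\overline C$ contains a point of $Y\setminus U_n$. The
unbounded interval $r(C)$ therefore contains $n+1$. Thus the components of $U_n$
are disjoint open sets which cover the compact set $r^{-1}(n+1)$ and all meet it.
Hence there are finitely many.
\end{proof}

We arrange these components in a tree $T$. Its vertices are the pairs $v=(n,C)$,
where $C$ is a component of $U_n$, and we write $C_v=C$. Each vertex $(n+1,C')$
is joined by a closed edge of length one to its \emph{parent}, the unique vertex
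$(n,C)$ with $C'\subset C$. The \emph{root} is $o=(0,Y)$. We give $T$ the path
metric $\rho$ and call $|t|=\rho(o,t)$ the \emph{height} of $t\in T$. The vertex
$(n,C)$ has height $n$, so by Lemma~\ref{lem:components} a bounded subset of $T$
meets only finitely many edges. As in any tree, a connected set containing $s$
and $t$ contains the arc $[s,t]$ between them. We say that $t$ lies \emph{above}
$v$ if $v\in[o,t]$.

For $x\in Y$, there is one vertex $v$ with $x\in C_v$ at each integer height
$0\leq n<r(x)$. These are the vertices of an arc $L_x\subset T$, which starts at
$o$ and has length at least $r(x)-1$. So we can map $Y$ to $T$ just by
prescribing heights.

\begin{defn}
A continuous function $u\colon Y\to\R$ is \emph{admissible} if
\[
\min u=0\qquad\text{and}\qquad r-9\leq u\leq r-1.
\]
For such $u$, let $f_u(x)$ be the point of $L_x$ at height $u(x)$.
\end{defn}

\begin{lem}\label{lem:f}
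If $u$ is admissible, then $f_u\colon Y\to T$ is a continuous surjection.
\end{lem}

\begin{proof}
Let $x\in Y$ and let $v$ be the highest vertex of $L_x$. For $y$ in the
neighborhood $C_v$ of $x$ we have $L_x\subset L_y$, and hence
$\rho(f_u(x),f_u(y))=|u(x)-u(y)|$. So $f_u$ is continuous.

Now let $v$ be any vertex. By Lemma~\ref{lem:components} there is $x\in C_v$ with
$u(x)\geq|v|$, and then $f_u(x)$ lies above $v$. The connected set $f_u(Y)$ also
contains $o$, because $\min u=0$. Hence it contains $[o,v]$, and these arcs cover
$T$.
\end{proof}

The map in the opposite direction can be chosen without knowing $u$.

\begin{lem}\label{lem:g}
There is a continuous map $g\colon T\to Y$ such that:
\begin{enumerate}
\item\label{g:light} $g$ is constant on no nondegenerate arc;
\item\label{g:proper} $r(g(t))>|t|-2$ for every $t\in T$;
\item\label{g:cover} $g(e)\supset f_u^{-1}(e')$ whenever $u$ is admissible and
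$e,e'$ are edges, possibly equal, with $e\cap e'\neq\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
For each vertex $v$ choose a point $g(v)\in C_v$. Given an edge $e$, let
$v=(n,C)$ be the parent of its lower endpoint, or let $v=o$ if that endpoint is
the root. Both endpoints of $e$ have been sent into $C$. Since $C$ is closed in
$U_n$, the set
\[
K=C\cap r^{-1}([n+1,n+12])
\]
is compact. Define $g$ on $e$ to be a path in $C$, given by Lemma~\ref{lem:path},
which joins the two chosen points and covers $K$. The resulting map is continuous
and satisfies \eqref{g:light}. For $t\in e$ we have $r(g(t))>n\geq|t|-2$, which
is \eqref{g:proper}.

If $e'$ meets $e$, then all points of $e'$ lie above $v$ and have height at most
$n+3$. So $f_u(x)\in e'$ implies $v\in L_x$ and $n\leq u(x)\leq n+3$. It follows
that $x\in C$ and $n+1\leq r(x)\leq n+12$. Thus $x\in K\subset g(e)$, which is
\eqref{g:cover}.
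\end{proof}

\section{Proof of Theorem~\ref{thm:pure}}

Our map will be $g\circ f_u$, extended by fixing $p$. It remains to choose $u$,
and we want it to oscillate strongly on the $g$-images of short arcs. The next
lemma allows this, however small those images are.

\begin{lem}\label{lem:osc}
Let $Z$ be a metric space and let $w_0\colon Z\to\R$ be continuous. For each
$k\in\N_0$ let $\A_k$ be a countable, locally finite family of infinite subsets
of $Z$. There is a continuous function $w$ such that $w_0\leq w\leq w_0+4$ and
\[
\diam w(A)\geq2\cdot4^{-k}\qquad\text{for all }k\in\N_0\text{ and }A\in\A_k.
\]
\end{lem}

\begin{proof}
Suppose that $w_k$ is defined. Go through the sets $A\in\A_k$ one by one and pick
two points $a_A,b_A\in A$, using no point twice in this step. Name them so that
$w_k(a_A)\leq w_k(b_A)$. The sets $\{a_A:A\in\A_k\}$ and $\{b_A:A\in\A_k\}$ are
disjoint, and they are closed by local finiteness. By Urysohn's lemma there is a
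continuous $\psi_k\colon Z\to[0,1]$ equal to $0$ on the first and to $1$ on the
second. Put
\[
w_{k+1}=w_k+3\cdot4^{-k}\psi_k.
\]
These functions converge uniformly to a continuous $w$, with
$0\leq w-w_k\leq4^{1-k}$ for every $k$. The points picked in step $k$ satisfy
\[
w(b_A)-w(a_A)\geq w_{k+1}(b_A)-w_{k+1}(a_A)-4^{-k}\geq2\cdot4^{-k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Let $Y$, $r$, $T$ and $g$ be as in Section~\ref{sec:tree}. For $k\in\N_0$, divide
every edge into $4^k$ closed arcs of equal length, called \emph{$k$-cells}. The
$0$-cells are the edges, and every arc in $T$ of length at least $2\cdot4^{-k}$
contains a $k$-cell. Put
\[
\A_k=\{g(J): J\text{ is a $(k+1)$-cell}\}.
\]
By Lemma~\ref{lem:g}\eqref{g:light}, this countable family consists of
nondegenerate continua. It is locally finite in $Y$, since by
Lemma~\ref{lem:g}\eqref{g:proper} each open set $\{r<c\}$ has bounded preimage
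under $g$. Apply Lemma~\ref{lem:osc} with $Z=Y$ and $w_0=r$. As
$r\leq w\leq r+4$ and the sets $\{r\leq c\}$ are compact, $w$ attains a minimum,
which lies in $[5,9]$. Therefore $u=w-\min w$ is admissible. Put $f=f_u$ and
$\varphi=f\circ g\colon T\to T$.

If $A\in\A_k$, then the continuum $f(A)$ contains two points whose heights differ
by at least $2\cdot4^{-k}$, and it contains the arc between them. Hence
\begin{equation}\label{eq:cells}
\varphi(J)\text{ contains a $k$-cell for every $(k+1)$-cell }J.
\end{equation}
Since $f$ is onto, Lemma~\ref{lem:g}\eqref{g:cover} gives
\begin{equation}\label{eq:edges}
\varphi(e)\supset e'\text{ for all edges $e,e'$ with }e\cap e'\neq\emptyset.
\end{equation}
By \eqref{eq:cells}, some iterated image of any cell contains an edge. By
\eqref{eq:edges}, each further iteration keeps the edges already covered and adds
all their neighbors. So for every cell $J$ and every bounded set $D\subset T$,
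\begin{equation}\label{eq:spread}
\varphi^m(J)\supset D\quad\text{for all sufficiently large }m.
\end{equation}

Define $h=g\circ f$ on $Y$ and $h(p)=p$. By Lemma~\ref{lem:g}\eqref{g:proper} we
have $r(h(x))>u(x)-2\geq r(x)-11$ for $x\in Y$, so $h$ is continuous at $p$ as
well. Lemma~\ref{lem:g}\eqref{g:cover} with $e'=e$ shows that $g(T)=Y$. Hence
$h(Y)=Y$, so $h$ is onto and \eqref{h:inv} holds. Note also that
$h^m\circ g=g\circ\varphi^m$ for all $m$.

Let $U\subset X$ be nonempty and open. Then $g^{-1}(U)$ is nonempty and open, so
it contains a cell $J$, which we may take to contain no vertex of $T$. Given a
compact set $K\subset Y$, let $D$ be the union of the edges that meet $f(K)$.
This set is bounded, and $K\subset g(D)$ by Lemma~\ref{lem:g}\eqref{g:cover}. By
\eqref{eq:spread},
\[
h^m(U)\supset g(\varphi^m(J))\supset g(D)\supset K
\]
for all large $m$. This proves \eqref{h:cover}.

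Finally, let $e$ be the edge containing $J$, and let $\pi\colon T\to e$ be the
nearest point retraction. It sends $T\setminus e$ to endpoints of $e$. By
\eqref{eq:spread} there is $m\geq1$ with $\varphi^m(J)\supset J$. The image of
$\pi\circ\varphi^m\colon J\to e$ then contains $J$, so this map has a fixed point
$t\in J$ by the intermediate value theorem. Since $t$ is not an endpoint of $e$,
we have $\pi^{-1}(t)=\{t\}$, and so $\varphi^m(t)=t$. Thus $g(t)\in U$ is a
periodic point of $h$, which proves \eqref{h:per}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
By Theorem~\ref{thm:classical}, $X$ has a non-cut point $p$. The surjection $h$
from Theorem~\ref{thm:point} has dense periodic points. It is mixing by
\eqref{h:cover}, since every nonempty open set contains a point other than $p$.
It is not exact, since by \eqref{h:inv} no iterated image of the open set
$X\setminus\{p\}$ contains $p$.
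\end{proof}

\begin{rem}
Theorem~\ref{thm:point} fails at every cut point $p$. Indeed, if
$h^{-1}(p)=\{p\}$ and $U$ is a component of $X\setminus\{p\}$, then each $h^m(U)$
lies in a single component of $X\setminus\{p\}$. If there are at least two
components, $h$ cannot be mixing.
\end{rem}

\section{Final remark on entropy}

It is noted in \cite[Corollary~5.4]{KKO} that the pure mixing map can be given
infinite topological entropy. In our construction this is achieved by adding
finitely many sets to each family $\A_k$. We use the standard horseshoe estimate:
if $A_1,\dots,A_N$ are pairwise disjoint nonempty compact sets and each
$h^M(A_i)$ contains all of them, then $h_{top}(h)\geq(\log N)/M$.

\begin{cor}
The map in Theorems~\ref{thm:pure} and~\ref{thm:point} can be chosen with
$h_{top}(h)=\infty$.
\end{cor}

\begin{proof}
Fix $g$ and an edge $e_0$ containing the root. Put $H_0=1$ and choose integers
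$H_{j+1}\geq\max\{r(g(t)):|t|\leq H_j\}$. Admissible functions are smaller than
$r$, so whichever $u$ is chosen, all points of $\varphi^j(e_0)$ will have height
at most $H_j$. Let $M_k=k+H_{k+1}+1$. Before applying Lemma~\ref{lem:osc}, add to
$\A_k$ a family of $2^{kM_k}$ pairwise disjoint nondegenerate subcontinua of
$g(e_0)$. For instance, take the images of short arcs around points of $e_0$ at
which $g$ has distinct values. The proof of Theorem~\ref{thm:point} is unaffected.

Let $A$ be one of the continua added to $\A_k$. As before, $f(A)$ contains a
$k$-cell. By \eqref{eq:cells}, the set
$\varphi^k(f(A))\subset\varphi^{k+1}(e_0)$ contains an edge, whose points have
height at most $H_{k+1}$. By \eqref{eq:edges}, the image of this edge under
$\varphi^{H_{k+1}}$ contains $e_0$. Therefore
\[
h^{M_k}(A)=g\bigl(\varphi^{M_k-1}(f(A))\bigr)\supset g(e_0),
\]
and the horseshoe estimate gives $h_{top}(h)\geq k\log2$ for every $k$.
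\end{proof}

\end{document}
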